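# A short proof of soliton selection for the discrete NLS with two eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maeda proved that, under a Fermi Golden Rule condition, every small $\ell^2$ solution of a discrete nonlinear Schrödinger equation with two eigenvalues splits into one bound state and a free wave. We give a short proof of the full theorem. The damping of the discrete modes is never computed. The mass of the radiation is bounded by conservation of mass, and Plancherel's theorem then forces the amplitude of the resonant source to be square integrable in time.

## 1. The theorem and what is new

### 1.1 Setting

Consider on $\mathbb Z$ the equation
$$
i\dot u=Hu+f(u),\qquad H=-\Delta+V,\qquad f(u)=\beta(|u|^2)u. \tag{1}
$$
Here $\Delta u(x)=u(x+1)-2u(x)+u(x-1)$, and $\beta$ is a real polynomial with $\beta(s)=O(s^3)$ at $0$.

We write $\|\cdot\|$ for the $\ell^2$ norm, $(u,v)=\sum u\bar v$, and $\|u\|_{\ell^{2,k}}=\|\langle x\rangle^k u\|$. Equation (1) is an ODE in $\ell^2$ that conserves $\|u\|$, so its solutions are global. We assume:

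* **(H1)** $V$ is real, $\sum\langle x\rangle|V(x)|<\infty$, and $0,4$ are neither resonances nor eigenvalues of $H$.
* **(H2)** $H$ has exactly two eigenvalues $e_1,e_2$. With $\omega_n=e_1+n(e_2-e_1)$, there is $N\ge2$ such that $\omega:=\omega_N\in(0,4)$ and $\omega_n\notin[0,4]$ for all $n<N$.

This covers the setting of [M], where $N=N_0$ and the normalization is $e_1<e_2<0$ ([M, Remark 1.3]).

The eigenvalues are simple, by constancy of the Wronskian. Let $\phi_1,\phi_2$ be real normalized eigenfunctions, $P_d$ the orthogonal projection onto their span, and $P_c=1-P_d$. Write $z\cdot\phi=z_1\phi_1+z_2\phi_2$.

The small bound states are the solutions
$$
Q_j(\zeta)=\zeta\big(\phi_j+q_j(|\zeta|^2)\big),\qquad q_j\ \text{real},\quad q_j\perp\phi_j,\quad q_j(0)=0,
$$
of $HQ+f(Q)=EQ$ with $E$ near $e_j$. They are locally unique by the implicit function theorem, and Section 3 constructs them.

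### 1.2 The Fermi Golden Rule condition

For $z\in\mathbb C^2$ put $\sigma=(|z_1|^2,|z_2|^2)$ and
$$
m_n(z)=\bar z_1^{\,n-1}z_2^{\,n}\quad(n\ge1),\qquad m_n(z)=z_1^{1-n}\bar z_2^{\,-n}\quad(n\le0).
$$
Thus $m_0=z_1$, $m_1=z_2$ and $\deg m_n=|2n-1|$.

Every monomial $z^\alpha\bar z^\gamma$ with $|\alpha|-|\gamma|=1$ is uniquely of the form $m_n\sigma_1^k\sigma_2^l$. Hence, for real sequences $\psi=(\psi_n)_{|n|<N}$,
$$
f\Big(\sum_{|n|<N}m_n\psi_n\Big)=\sum_{n\in\mathbb Z}m_n\,g_n(\sigma,\psi). \tag{2}
$$
The sum is finite, and each $g_n$ is a real polynomial in $\sigma$ and the $\psi_k$. Since $f$ has no linear term, $g_n(0,\psi)$ involves only those $\psi_k$ with $\deg m_k<\deg m_n$. In particular $g_0(0,\psi)=g_1(0,\psi)=0$.

We can therefore define, by recursion on the degree,
$$
\psi^0_0=\phi_1,\qquad \psi^0_1=\phi_2,\qquad \psi^0_n=-(H-\omega_n)^{-1}g_n(0,\psi^0)\quad(|n|<N,\ n\ne0,1),
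$$
and then set
$$
G=g_N(0,\psi^0).
$$
For example, $G=\phi_1^3\phi_2^4$ if $N=4$ and $\beta(s)=s^3+\cdots$.

Put $\Gamma_g(\lambda)=\operatorname{Im}\big((H-\lambda-i0)^{-1}g,g\big)$. The last assumption is:

* **(FGR)** $\Gamma_G(\omega)>0$.

Maeda defines his coefficient through a normal form. Section 5 proves that his constant equals $\Gamma_G(\omega)$, so (FGR) is exactly his hypothesis. As in [M], it can hold only when $N\ge4$.

**Theorem 1** ([M, Theorem 1.9]). *Assume (H1), (H2) and (FGR). If $\varepsilon=\|u(0)\|$ is small enough, there are $j\in\{1,2\}$, $\zeta\in C^1(\mathbb R;\mathbb C)$, $\rho_+\ge0$ and $\eta_+\in\ell^2$ such that, as $t\to\infty$,*
$$
\|u(t)-Q_j(\zeta(t))-e^{it\Delta}\eta_+\|\to0,\qquad |\zeta(t)|\to\rho_+ .
$$
*Moreover $\rho_++\|\eta_+\|\lesssim\varepsilon$ and $\|Q_j(\rho_+)\|^2+\|\eta_+\|^2=\varepsilon^2$.*

We have corrected two misprints in the statement in [M]. It refers to the nonresonance condition (1.5) instead of the standing assumption (1.7). It also has $\rho_+>0$, which fails for $u=0$; the proof there gives $\rho_+\ge0$.

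### 1.3 Previous proofs

The nonlinear Fermi Golden Rule goes back to Sigal [S]. Selection of a bound state on $\mathbb R^3$ is due to Tsai–Yau [TY] and Soffer–Weinstein [SW], and for general spectra to Cuccagna–Maeda [CM1].

The only proof of Theorem 1 that I know is Maeda's. Following [CM1], it uses Darboux's theorem and a Birkhoff normal form.

On $\mathbb R^3$, Cuccagna and Maeda later replaced the normal form by a *refined profile* [CM2], an idea originating in [M0]. They then also removed Darboux's theorem [CM3]. The argument of [CM3] is the simplest I know for a theorem of this kind. Besides the profile and Strichartz estimates, it uses the following four steps, each of which has a counterpart in [M]:

1. Impose symplectic orthogonality, and construct an operator identifying the resulting moving subspace with $\operatorname{ran}P_c$.
2. Subtract from the radiation the outgoing wave $-m_N(z)(H-\omega-i0)^{-1}P_cG$, which is not square integrable.
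3. Estimate the difference using the $t^{-3/2}$ local decay of $e^{-itH}(H-\omega-i0)^{-1}P_c$.
4. Establish cancellations in the equations for the discrete modes, and extract from them a damping term with the right sign.

There is also a virial method on the line [CM4]. It needs a repulsivity hypothesis and gives only local convergence.

### 1.4 What is new

**The proof below needs none of steps 1–4.** They are replaced by one elementary linear inequality, Lemma 2. The radiation lies in the fixed space $\operatorname{ran}P_c$, and the equations for the discrete modes are only estimated in absolute value. Neither the energy nor the symplectic form is used.

This also removes any need for extra decay of $V$. The proof of step 3 in [M, §6.3] quotes results established for potentials decaying faster than in (H1).

The refined profile is the idea of [M0, CM2], and we construct it in full. The final use of mass conservation follows [CM3]. The spectral identity in Lemma 2 is the one underlying Kato smoothing; here it is used to obtain a lower bound.

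The whole proof is in Sections 2–4 and uses no result proved in [M] or [CM1–CM4]. Section 5 compares the two forms of (FGR). Section 6 recovers the other two theorems of [M].

Implicit constants depend only on $V$ and $\beta$. The symbol $D$ denotes the real derivative.

## 2. Linear facts and the key inequality

We quote three standard facts about the linear flow. They require only (H1), and all three are also used in [M].

**(L1) Limiting absorption** [CT, Lemma 3.2]. $H$ is purely absolutely continuous on $\operatorname{ran}P_c$. The operators $(H-\lambda\mp i0)^{-1}:\ell^{2,2}\to\ell^{2,-2}$ exist and are continuous in $\lambda\in(0,4)$. So for $g\in\ell^{2,2}$, Stone's formula shows that $P_cg$ has spectral measure $\pi^{-1}\Gamma_g(\lambda)\,d\lambda$ on $(0,4)$, with $\Gamma_g$ continuous.

**(L2) Strichartz and Kato smoothing** [CT, Lemmas 3.1, 3.3–3.5]. Let $i\dot v=Hv+P_c(F_1+F_2)$ on $I=[t_0,t_1]$, with $v(t_0)\in\operatorname{ran}P_c$. Then, uniformly in $I$,
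$$
\|v\|_{L^\infty\ell^2}+\|v\|_{L^6\ell^\infty}+\|v\|_{L^2\ell^{2,-2}}\lesssim\|v(t_0)\|+\|F_1\|_{L^1\ell^2}+\|F_2\|_{L^2\ell^{2,2}} .
$$
(The $F_1$ term follows from the homogeneous estimates by Minkowski's inequality.) In particular, the last two terms bound $\|\int_Ie^{itH}P_c(F_1+F_2)\,dt\|$.

**(L3) Kato–Rosenblum** [RS, Theorem XI.8]. Since $V$ is trace class, for each $v\in\operatorname{ran}P_c$ there is $v_+\in\ell^2$ with $\|e^{-itH}v-e^{it\Delta}v_+\|\to0$ as $t\to\infty$.

The next lemma says that a source $a(t)G$ oscillating at a frequency near $\omega$ must emit a mass of at least a constant times $\int|a|^2$.

**Lemma 2.** *Let $G\in\ell^{2,2}$ satisfy $\Gamma_G(\omega)>0$. Then, uniformly in $T>0$ and $a\in C^1([0,T];\mathbb C)$,*
$$
\|a\|_{L^2(0,T)}\lesssim\Big\|\int_0^Ta(t)\,e^{itH}P_cG\,dt\Big\|+\|i\dot a-\omega a\|_{L^2(0,T)}+|a(0)|+|a(T)| .
$$

*Proof.* Put $b=i\dot a-\omega a$ and $\hat a(\lambda)=\int_0^Te^{i\lambda t}a(t)\,dt$, and define $\hat b$ likewise. The integral in the statement is $\hat a(H)P_cG$.

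By (L1), there are $c,\kappa>0$ with $\Gamma_G\ge c$ on $J=[\omega-\kappa,\omega+\kappa]\subset(0,4)$. Hence
$$
\|\hat a(H)P_cG\|^2=\frac1\pi\int_0^4|\hat a|^2\,\Gamma_G\,d\lambda\ge\frac c\pi\int_J|\hat a|^2\,d\lambda .
$$
Integration by parts gives
$$
(\lambda-\omega)\hat a(\lambda)=\hat b(\lambda)+ia(0)-ie^{i\lambda T}a(T), \tag{3}
$$
and therefore
$$
\int_{\mathbb R\setminus J}|\hat a|^2\,d\lambda\le\frac2{\kappa^2}\int_{\mathbb R}|\hat b|^2\,d\lambda+\frac4\kappa\big(|a(0)|+|a(T)|\big)^2 .
$$
Add the bounds on $J$ and $\mathbb R\setminus J$, and apply Plancherel's theorem. ∎

## 3. The profile

Let $\Sigma=\ell^{2,4}$. It is a Banach algebra under pointwise multiplication.

For real $\lambda\notin[0,4]$, the operator $(-\Delta-\lambda)^{-1}$ is convolution with an exponentially decaying sequence, so it is bounded on $\Sigma$. Since $V$ is compact on $\Sigma$, the operator $H-\lambda$ is Fredholm of index $0$ there. This has two consequences.

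* If $\lambda\ne e_1,e_2$, then $H-\lambda$ is injective, hence invertible on $\Sigma$.
* If $\lambda=e_j$, its range is orthogonal to $\phi_j$, so it has a nonzero kernel. Thus $\phi_j\in\Sigma$, the kernel is spanned by $\phi_j$, and the range is $\Sigma\cap\phi_j^\perp$.

In particular $\psi_n^0$ and $G$ belong to $\Sigma$, and $P_c$ is bounded on $\Sigma$.

**Lemma 3.** *Near $0\in\mathbb C^2$ there are a real-analytic $\Sigma$-valued map $\Phi(z)=z\cdot\phi+O(|z|^3)$ and real-valued functions $E_j=e_j+O(|z|^2)$ such that, with $X(z)=-i(E_1z_1,E_2z_2)$,*
$$
H\Phi+f(\Phi)=iD\Phi[X]+m_NG+r,\qquad \|r(z)\|_\Sigma\lesssim|z|^2|m_N(z)| . \tag{4}
$$
*Moreover $\Phi(\zeta,0)=Q_1(\zeta)$ and $\Phi(0,\zeta)=Q_2(\zeta)$.*

*Proof.* Put $\Omega_n=E_1+n(E_2-E_1)$. For small $\sigma\in\mathbb R^2$ we solve
$$
(H-\Omega_n)\psi_n+g_n(\sigma,\psi)=0,\qquad |n|<N. \tag{5}
$$
The unknowns are $E\in\mathbb R^2$ and real $\psi_n\in\Sigma$, normalized by $(\psi_0,\phi_1)=(\psi_1,\phi_2)=1$.

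At $\sigma=0$, a solution is $\psi=\psi^0$, $E=(e_1,e_2)$. Group $E_1$ with $\psi_0$ and $E_2$ with $\psi_1$, and order equations and unknowns by $\deg m_n$. The linearization at this solution is then block triangular. Its diagonal blocks are $H-\omega_n$ for $n\ne0,1$, and
$$
(h,s)\mapsto(H-e_j)h-s\phi_j\qquad(h\perp\phi_j,\ s\in\mathbb R,\ j=1,2).
$$
All are invertible by the preceding remarks. The implicit function theorem gives an analytic solution $\psi(\sigma)$, $E(\sigma)$.

Set
$$
\Phi(z)=\sum_{|n|<N}m_n(z)\,\psi_n(\sigma),\qquad \sigma=(|z_1|^2,|z_2|^2).
$$
Since $E$ is real, $D\sigma[X]=0$ and $iDm_n[X]=\Omega_nm_n$ for every $n$. So (2) and (5) give
$$
H\Phi+f(\Phi)-iD\Phi[X]=\sum_{|n|\ge N}m_n\,g_n(\sigma,\psi(\sigma)).
$$
Here $g_N(\sigma,\psi(\sigma))=G+O(|z|^2)$. For $n>N$ and for $n\le-N$ we have $|m_n|\le|z|^2|m_N|$. This proves (4).

On the axis $z_2=0$, all $m_n$ except $m_0$ vanish. There $\Phi=z_1\psi_0(|z_1|^2,0)$, and (4) reads $H\Phi+f(\Phi)=E_1\Phi$. Thus $\Phi=Q_1(z_1)$. The other axis is treated in the same way. ∎

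## 4. Proof of Theorem 1

### Step 1. The equations

The map $z\mapsto P_d\Phi(z)$ is a local diffeomorphism from $\mathbb C^2$ to $\operatorname{ran}P_d$, and $\|u(t)\|=\varepsilon$ for all $t$. So $P_d\Phi(z(t))=P_du(t)$ defines $z\in C^1(\mathbb R;\mathbb C^2)$, and
$$
u=\Phi(z)+\eta,\qquad P_d\eta=0,\qquad |z(t)|+\|\eta(t)\|\lesssim\varepsilon\quad\text{for all }t. \tag{6}
$$
Put
$$
a=m_N(z),\qquad w=\dot z-X(z),\qquad \mu=|a|+\|\eta\|_{\ell^{2,-2}} .
$$
By (1) and (4),
$$
i\dot\eta+iD\Phi(z)[w]=H\eta+aG+f(\eta)+h_0, \tag{7}
$$
where $h_0=r+f(\Phi+\eta)-f(\Phi)-f(\eta)$.

Every monomial of $f$ has degree at least $7$. Hence, pointwise,
$$
|f(\Phi+\eta)-f(\Phi)-f(\eta)|\lesssim\varepsilon^5|\Phi||\eta|\lesssim\varepsilon^6\langle x\rangle^{-4}|\eta|,\qquad |f(\eta)|\lesssim\varepsilon^6|\eta| .
$$
It follows that $\|h_0\|_{\ell^{2,2}}+\|P_df(\eta)\|\lesssim\varepsilon^2\mu$.

Applying $P_d$ to (7) gives $|w|\lesssim\mu$. Next apply $P_c$, and put $h=h_0-iP_cD\Phi(z)[w]$. Since $P_cD\Phi(z)=O(|z|^2)$ in $\Sigma$,
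$$
i\dot\eta=H\eta+P_c\big(aG+f(\eta)+h\big),\qquad\|h\|_{\ell^{2,2}}\lesssim\varepsilon^2\mu . \tag{8}
$$
Finally, $i\dot a-\omega a=(\Omega_N-\omega)a+iDm_N(z)[w]$. Since $\Omega_N-\omega=O(|z|^2)$ and $\deg m_N\ge3$,
$$
|i\dot a-\omega a|\lesssim\varepsilon^2\mu . \tag{9}
$$

### Step 2. The space-time bound

Let
$$
S=S(T)=\|\mu\|_{L^2(0,T)}+\|\eta\|_{L^6(0,T;\ell^\infty)} .
$$
By (6), (8) and (9), on $[0,T]$ we have
$$
\|f(\eta)\|_{L^1\ell^2}\lesssim\varepsilon S^6,\qquad \|h\|_{L^2\ell^{2,2}}+\|i\dot a-\omega a\|_{L^2}\lesssim\varepsilon^2S. \tag{10}
$$
Write Duhamel's formula for (8) with the resonant term on the left:
$$
i\int_0^Ta\,e^{itH}P_cG\,dt=\eta(0)-e^{iTH}\eta(T)-i\int_0^Te^{itH}P_c\big(f(\eta)+h\big)\,dt. \tag{11}
$$
The first two terms on the right are $O(\varepsilon)$ by (6), that is, by conservation of mass. The last is controlled by (L2) and (10). Lemma 2 therefore gives
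$$
\|a\|_{L^2(0,T)}\lesssim\varepsilon+\varepsilon^2S+\varepsilon S^6 .
$$
Applying (L2) to (8) now gives the same bound for $S$. After absorbing the term $\varepsilon^2S$,
$$
S\le C\varepsilon(1+S^6),
$$
with $C$ independent of $T$.

If $2C\varepsilon<1$, this inequality excludes $S=1$. Since $S$ is continuous and $S(0)=0$, we conclude that
$$
S(T)\le2C\varepsilon\qquad\text{for all }T. \tag{12}
$$

### Step 3. The asymptotics

By (8), (10), (12) and (L2), $e^{itH}\eta(t)$ is Cauchy in $\ell^2$ as $t\to\infty$. By (L3) there is $\eta_+\in\ell^2$ with
$$
\|\eta(t)-e^{it\Delta}\eta_+\|\to0 .
$$

Since $\dot u$ is bounded in $\ell^2$, so are $\dot z$ and $\dot\eta$. Thus $\mu$ is Lipschitz and square integrable, and $\mu(t)\to0$. This gives both
$$
\min(|z_1|,|z_2|)\to0\qquad\text{and}\qquad(\Phi(z),\eta)\to0 .
$$
By the second limit and conservation of mass,
$$
\|\Phi(z(t))\|^2\to M:=\varepsilon^2-\|\eta_+\|^2 .
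$$

Recall that $\|\Phi(z)\|$ is comparable to $|z|$. If $M=0$, then $z\to0$. If $M>0$, then for large $t$ the larger of $|z_1|,|z_2|$ is bounded below while the smaller tends to $0$. The continuous function $|z_1|-|z_2|$ then eventually has a fixed sign. In either case $z_{3-j}\to0$ for some fixed $j$.

Put $\zeta=z_j$. Then $\|\Phi(z)-Q_j(\zeta)\|\to0$, which proves the first limit of the theorem. It also gives $\|Q_j(\zeta)\|^2\to M$.

Now $\|Q_j(\zeta)\|^2=s(1+\|q_j(s)\|^2)$ with $s=|\zeta|^2$. This smooth function of $s$ has derivative $1$ at $0$, so it is invertible near $0$. Hence $|\zeta|$ tends to a limit $\rho_+$, and $\|Q_j(\rho_+)\|^2=M$. The bound $\rho_++\|\eta_+\|\lesssim\varepsilon$ follows from (6). ∎

## 5. The condition (FGR) is Maeda's condition

This section is not used in the proof above. It shows that the Golden Rule constant does not depend on the coordinates used to define it.

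**Proposition 4.** *Let $\tilde\Phi(z)=z\cdot\phi+O(|z|^2)$ be a smooth $\Sigma$-valued map near $0\in\mathbb C^2$. Suppose that, for some $\tilde G\in\Sigma$ and some $\mathbb C^2$-valued function $\tilde X$,*
$$
H\tilde\Phi+f(\tilde\Phi)=iD\tilde\Phi[\tilde X]+m_N\tilde G+O(|z|^{2N})\quad\text{in }\Sigma. \tag{13}
$$
*Then $\Gamma_{\tilde G}(\omega)=\Gamma_G(\omega)$.*

*Proof.* A smooth change of parameter $z\mapsto z+O(|z|^2)$ preserves (13), because it changes $m_N$ by $O(|z|^{2N})$. So we may assume
$$
\tilde\Phi=z\cdot\phi+\Psi,\qquad \Psi=P_c\Psi=O(|z|^2).
$$
Put $p_j=(f(\tilde\Phi),\phi_j)$ and $ez=(e_1z_1,e_2z_2)$. The $P_d$ part of (13) gives $\tilde X=-iez-ip+O(|z|^{2N-1})$. Since $D\Psi=O(|z|)$, the $P_c$ part becomes
$$
H\Psi-iD\Psi[-iez]=iD\Psi[-ip]-P_cf(\tilde\Phi)+m_NP_c\tilde G+O(|z|^{2N}).
$$

Compare the Taylor coefficients of $z^\alpha\bar z^\gamma$. On the left we get $(H-e\cdot(\alpha-\gamma))\Psi_{\alpha\gamma}$. The first two terms on the right involve only coefficients of $\Psi$ of lower degree. As $H$ has no eigenvector in $\operatorname{ran}P_c$, induction shows that the coefficients of $\Psi$ of degree less than $2N-1$ are the same for all solutions of (13).

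By (4), the profile $\Phi$ is one such solution, with coefficient $G$. Subtracting the two equations for the coefficient of $m_N$ gives
$$
P_c(\tilde G-G)=(H-\omega)k\qquad\text{for some }k\in\Sigma .
$$
By (L1), $\Gamma_{(H-\omega)k}(\lambda)=(\lambda-\omega)^2\Gamma_k(\lambda)$, which vanishes at $\lambda=\omega$. The map $g\mapsto\Gamma_g(\omega)^{1/2}$ is a seminorm that depends only on $P_cg$. The claim follows. ∎

Maeda's coefficient, which we call $\tilde G$, is defined as follows ([M, Proposition 1.5 and §4.2]). He writes $u=\mathcal F(z,\xi)$ with $\xi\in\operatorname{ran}P_c$. The difference $\mathcal F(z,\xi)-z\cdot\phi-\xi$ is analytic, takes values in an exponentially weighted space, and vanishes at $0$ together with its derivative. In these coordinates, at $\xi=0$, the equation for $\xi$ reads
$$
i\dot\xi=m_N(z)\tilde G+O(|z|^2|m_N(z)|)
$$
in an exponentially weighted norm. His hypothesis is $\Gamma_{\tilde G}(\omega)>0$.

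Take $\tilde\Phi(z)=\mathcal F(z,0)$, and let $\tilde X(z)$ be the value of $\dot z$ at $(z,0)$. Since $D_\xi\mathcal F(z,0)=1+O(|z|)$, the chain rule turns (1) into (13). Proposition 4 shows that his constant is $\Gamma_G(\omega)$.

## 6. Two complements

The other two theorems of [M] also follow without normal forms. Only here do we use the conserved energy
$$
\mathcal E(u)=(Hu,u)+\sum_xB(|u(x)|^2),\qquad B(s)=\int_0^s\beta .
$$

**Corollary 5** (equipartition; [M, Theorem 1.16], after [GW]). *Put $\nu_1=N$ and $\nu_2=N-1$. In Theorem 1,*
$$
\nu_j\rho_+^2=\nu_1|(u(0),\phi_1)|^2+\nu_2|(u(0),\phi_2)|^2+O(\varepsilon^4).
$$
(The statement in [M] prints $\rho_+$ where its proof has $\rho_+^2$.)

*Proof.* Let $K(v)=((H-\omega)v,v)$. By conservation of mass and energy, $K(u(t))$ is constant up to $O(\varepsilon^8)$. By (6),
$$
K(u)=(e_1-e_2)\big(\nu_1|z_1|^2+\nu_2|z_2|^2\big)+K(\eta)+O(\varepsilon^4).
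$$
By (10)–(12), $e^{iTH}\eta(T)=\eta(0)-iY+O(\varepsilon^3)$, where $Y=\hat a(H)P_cG=O(\varepsilon)$. Also $(H-\omega)Y=O(\varepsilon^3)$, by (3), (10), (12), (L2) and $|a|\lesssim\varepsilon^3$. Hence $K(\eta(T))=K(\eta(0))+O(\varepsilon^4)$.

So $\nu_1|z_1|^2+\nu_2|z_2|^2$ is constant up to $O(\varepsilon^4)$. Let $T\to\infty$ and use $z_k(0)=(u(0),\phi_k)+O(\varepsilon^3)$. ∎

**Corollary 6** ([M, Theorem 1.15]). *If $e_1<e_2<0$, then $Q_2(\zeta)$ is orbitally unstable for small $\zeta\ne0$.*

*Proof.* This is the energy comparison of [CM1]. We may take $\zeta>0$, so that $Q=Q_2(\zeta)$ is real. The data
$$
u_s=\sqrt{1-s}\,Q+i\sqrt s\,\|Q\|\phi_1
$$
have the same mass as $Q$ and tend to $Q$ as $s\downarrow0$. Moreover $\frac d{ds}\mathcal E(u_s)=(e_1-e_2)\zeta^2+O(\zeta^4)<0$, so $\mathcal E(u_s)<\mathcal E(Q)$ for $s>0$.

Suppose $Q$ is stable. Then for small $s>0$ the solution with data $u_s$ has $j=2$, and the mass identity in Theorem 1 gives $\rho_+\le\zeta$. Since $e^{it\Delta}\eta_+\to0$ in $\ell^\infty$,
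$$
\mathcal E(u_s)=\mathcal E(Q_2(\rho_+))+(-\Delta\eta_+,\eta_+)\ge\mathcal E(Q_2(\rho_+)).
$$
But $\mathcal E(Q_2(\rho))$ is a smooth function of $\rho^2$ with derivative $e_2<0$ at $0$. So $\mathcal E(Q_2(\rho_+))\ge\mathcal E(Q)$, a contradiction. ∎

## References

* **[CM1]** S. Cuccagna, M. Maeda, *On small energy stabilization in the NLS with a trapping potential*, Anal. PDE 8 (2015); arXiv:1309.0655.
* **[CM2]** S. Cuccagna, M. Maeda, *Coordinates at small energy and refined profiles for the nonlinear Schrödinger equation*, Ann. PDE 7 (2021); arXiv:2004.01366.
* **[CM3]** S. Cuccagna, M. Maeda, *A note on small data soliton selection for nonlinear Schrödinger equations with potential*, arXiv:2107.13878.
* **[CM4]** S. Cuccagna, M. Maeda, *On selection of standing wave at small energy in the 1D cubic Schrödinger equation with a trapping potential*, arXiv:2109.08108.
* **[CT]** S. Cuccagna, M. Tarulli, *On asymptotic stability of standing waves of discrete Schrödinger equation in $\mathbb Z$*, SIAM J. Math. Anal. 41 (2009); numbering as in arXiv:0808.2024.
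* **[GW]** Z. Gang, M. I. Weinstein, *Equipartition of mass in nonlinear Schrödinger/Gross–Pitaevskii equations*, arXiv:1011.2192.
* **[M0]** M. Maeda, *Existence and asymptotic stability of quasi-periodic solutions of discrete NLS with potential*, SIAM J. Math. Anal. 49 (2017); arXiv:1412.3213.
* **[M]** M. Maeda, *Stabilization of small solutions of discrete NLS with potential having two eigenvalues*, arXiv:1908.08630.
* **[RS]** M. Reed, B. Simon, *Methods of Modern Mathematical Physics III: Scattering Theory*, Academic Press, 1979.
* **[S]** I. M. Sigal, *Non-linear wave and Schrödinger equations I. Instability of periodic and quasiperiodic solutions*, Comm. Math. Phys. 153 (1993).
* **[SW]** A. Soffer, M. I. Weinstein, *Selection of the ground state for nonlinear Schrödinger equations*, Rev. Math. Phys. 16 (2004).
* **[TY]** T.-P. Tsai, H.-T. Yau, *Classification of asymptotic profiles for nonlinear Schrödinger equations with small initial data*, Adv. Theor. Math. Phys. 6 (2002).
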